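\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\opt}{opt}

\begin{document}
\title{Polynomially Many Policies Suffice for Approximate\\ $K$-Adaptability with Few Uncertain Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-adaptability approach replaces the recourse of a two-stage robust problem by a list of $k$ policies. When the recourse coefficients are uncertain, the known general bounds on $k$ are exponential in the dimension of the uncertainty set. We show that for approximate solutions this dimension can be replaced by the number $m$ of uncertain constraints. For convex recourse and fixed $m$, the worst-case number of policies needed for error $\eps$ is $\Theta(\eps^{-2m})$. For an arbitrary recourse set in $\{0,1\}^n$, we prove that $(2mn)^{O(m)}$ policies achieve error $O(\sqrt{m\log(2m)})$, where the unit of error is the largest change along an edge of the recourse polytope. This is nearly optimal: error $\sqrt m/100$ can require $2^{\Omega(n)}$ policies, and the exponent must be linear in $m$. The upper bound extends to mixed-binary recourse, and under a Slater condition no constraint has to be violated. The proofs combine a fixed-point argument on Lagrange multipliers with a new rounding theorem for polytopes. Finally, for fixed $m$ and binary recourse, we calculate policies with error $2m+4$ in randomized polynomial time from a static robust problem and a linear optimization oracle.
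\end{abstract}

\section{Introduction}
In two-stage robust optimization a first-stage decision is fixed, an adversary picks a scenario from an uncertainty set, and a second-stage decision reacts to it. With integer recourse and uncertain constraints these problems are $\Sigma_3^p$-hard \cite{GLW,PKGH}. A standard way to approximate them is $k$-adaptability \cite{BC,HKW,SGW}: one prepares $k$ second-stage policies in advance and implements the best feasible one once the scenario is known.

The basic question about this approach is how large $k$ has to be. If only the objective is uncertain, then $n_\xi+1$ policies are optimal, where $n_\xi$ is the dimension of the convex uncertainty set \cite{HKW,BK,Kurtz}. Approximation guarantees for smaller $k$ are given in \cite{KurtzApprox,Kurtz}.

Much less is known if the constraints are uncertain. For integer recourse, every second-stage solution may be needed for optimality \cite{HKW}. Kurtz \cite{Kurtz} cuts the uncertainty set into regions on which the set of feasible policies is constant. He obtains the bound $O(\eta^{n_\xi}(n_\xi+1))$, where $\eta$ counts hyperplanes and grows with the magnitude of the coefficients. If the recourse matrix is certain, the exponent improves to $\min\{m,n_\xi\}$, where $m$ is the number of uncertain constraints. His approximation guarantees still use at least one policy per region, and he asks for more general guarantees and for efficient solution methods.

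For continuous recourse, convergence as $k\to\infty$ is studied in \cite{BC,KMM}. Rezaei, Wei and Han \cite{RWH} recently proved the rate $O(k^{-1/n_\xi})$ for convex recourse with Lipschitz data and a Slater condition, for general risk measures. This rate again requires exponentially many policies in $n_\xi$. On the negative side, polynomially many policies can perform poorly when the number of constraints grows \cite{EG}.

The upper bounds for constraint uncertainty cited above all rest on subdividing the uncertainty set. We subdivide the simplex of Lagrange multipliers instead. Its dimension is $m$, and in many applications $m$ is small: capital budgeting has a single uncertain constraint, however many risk factors there are.

\paragraph*{Contributions}
\begin{itemize}
\item For convex recourse we show that $(28m/\eps^2)^m$ policies achieve error $\eps$ relative to the range of the objective and the constraints, and that $(64\eps)^{-2m}$ policies can be necessary (Theorems \ref{thm:convex} and \ref{thm:convexlower}). For fixed $m$, the worst-case rate of $k$-adaptability over all dimensions is therefore $k^{-1/(2m)}$.
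\item Our main result is that for \emph{every} recourse set in $\{0,1\}^n$, $(2mn)^{O(m)}$ policies achieve an error of $O(\sqrt{m\log(2m)})$ times the largest change along an edge of its convex hull (Theorem \ref{thm:main}). The bound depends neither on the uncertainty set nor on the magnitude of the coefficients. For capital budgeting, polynomially many policies come within four projects of full adaptability.
\item We show that reducing this error by a factor $O(\sqrt{\log(2m)})$ can require exponentially many policies (Theorem \ref{thm:binarylower}).
\item For fixed $m$ we calculate a first-stage solution from one static robust problem without integer recourse variables. The policies are then found in randomized polynomial time, given an oracle for linear optimization over the recourse set (Theorem \ref{thm:algorithm}).
\end{itemize}

\section{Preliminaries}
\subsection{Notation and Preliminaries}
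We write $[n]=\{1,\ldots,n\}$. The Euclidean norm is $\|\cdot\|$, its unit ball is $B$, and $\Pi_S$ is the projection onto a closed convex set $S$. For a point $w$ of a polytope $P$, let $\dim_P(w)$ be the dimension of the smallest face containing $w$. Inequalities between vectors are componentwise.

Besides the minimax theorem and Brouwer's theorem we use two classical facts. By John's theorem, for every origin-symmetric convex body $S\subset\R^d$ there are linear coordinates in which $d^{-1/2}B\subseteq S\subseteq B$. By the Azuma--Hoeffding inequality, if each of the $r$ increments of a martingale lies, given the past, in an interval of length one, then their sum exceeds $s>0$ with probability at most $e^{-2s^2/r}$. We also need the following two results.

\begin{theorem}[\cite{Naddef}]\label{thm:naddef}
Any two vertices of a $d$-dimensional polytope with vertices in $\{0,1\}^n$ are joined by a path of at most $d$ edges.
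\end{theorem}

\begin{theorem}[\cite{HW,BEHW}]\label{thm:net}
Fix a probability distribution on $\R^n$, $q\in\N$ and $p,\beta\in(0,1)$. With probability at least $1-\beta$, a set of
$O\big(p^{-1}(nq\log(2q)\log(2/p)+\log(1/\beta))\big)$
independent samples meets every intersection of $q$ halfspaces that has probability at least $p$.
\end{theorem}

\subsection{Problem Definitions}
We study the two-stage robust problem
\begin{equation}\label{eq:2ro}\tag{2RO}
\inf_{x\in\X}\ \sup_{\xi\in\U}\ \inf\{g(x,y,\xi):\ y\in\Y(x),\ c_j(x,y,\xi)\le0\ \ \forall j\in[m]\},
\end{equation}
where $m\ge1$ and $\U\subset\R^{n_\xi}$ is nonempty, compact and convex. The compact set $\Y(x)\subset\R^n$ incorporates all second-stage constraints that do not involve $\xi$, and these are not counted in $m$. For each $x$, the functions $g$ and $c_j$ are continuous on $\conv\Y(x)\times\U$, convex in $y$ and concave in $\xi$. This covers linear constraints in which all coefficients depend affinely on $\xi$.

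In the $k$-adaptability problem, policies $y^1,\ldots,y^k\in\Y(x)$ are chosen together with $x$, and the inner infimum is restricted to them. We denote its optimal value by $\opt(k)$.

Our bounds hold for each first-stage solution separately. Fix $x\in\X$, a target value $v\in\R$ and units $\Delta_0,\ldots,\Delta_m>0$. Put $P=\conv\Y(x)$ and define the \emph{rows} $F=(F_0,\ldots,F_m)$ by
\[
F_0(y,\xi)=\frac{g(x,y,\xi)-v}{\Delta_0},\qquad F_j(y,\xi)=\frac{c_j(x,y,\xi)}{\Delta_j}\quad(j\in[m]).
\]

\begin{definition}
The rows are \emph{attainable} if for every $\xi\in\U$ some $y\in\Y(x)$ satisfies $F(y,\xi)\le0$. They are \emph{fractionally attainable} if this holds with $y\in P$. They have \emph{range} $D$ if $|F_j(y,\xi)-F_j(y',\xi)|\le D$ for all $j$, all $\xi\in\U$ and all $y,y'\in P$. Points $y^1,\ldots,y^k$ have \emph{error} $E$ if
\[
\min_{i\in[k]}\ \max_{j=0,\ldots,m}F_j(y^i,\xi)\le E\qquad\text{for all }\xi\in\U.
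\]
\end{definition}

If $x$ is optimal for \eqref{eq:2ro} and $v$ is the optimal value, then the rows are attainable. Policies with error $E$ then lose at most $E\Delta_0$ in the objective and violate constraint $j$ by at most $E\Delta_j$. A Slater condition allows us to remove the violation.

\begin{lemma}\label{lem:slater}
Let the rows be fractionally attainable, and let $0<E\le\sigma$. Suppose that for every $\xi\in\U$ some $y^\circ\in P$ satisfies $F_0(y^\circ,\xi)\le R$ and $F_j(y^\circ,\xi)\le-\sigma$ for $j\in[m]$. Then the shifted rows $F_0-ER/\sigma$ and $F_j+E$, $j\in[m]$, are fractionally attainable. If $k$ policies have error $E$ for the shifted rows, then
\[
\opt(k)\le v+(1+R/\sigma)E\Delta_0 .
\]
\end{lemma}
\begin{proof}
If $F(y,\xi)\le0$, then by convexity all shifted rows are nonpositive at $(1-E/\sigma)y+(E/\sigma)y^\circ$. A point at which all shifted rows are at most $E$ satisfies $c_j\le0$ and $F_0\le E+ER/\sigma$.
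\end{proof}

The shift does not change differences of row values. Hence all upper bounds below apply to the shifted rows as well. We illustrate our results on two problems that also serve as examples in \cite{Kurtz}.

\paragraph*{Capital Budgeting}
Each of $n$ projects can be started in the first stage, in the second stage, or not at all. Revenues and costs are affine in $\xi$, and the total cost must respect a budget. Here $m=1$ and $\Y(x)=\{y\in\{0,1\}^n: x_i+y_i\le1\ \forall i\}$.

\paragraph*{Capacitated Facility Location}
At most $p$ facilities are opened in the first stage. In the second stage every customer in a set $\mathcal J$ is assigned to an open facility. Transportation costs, demands and capacities are affine in $\xi$. For fixed $x$ there are $m\le p$ capacity constraints and $n\le p|\mathcal J|$ assignment variables.

\section{Convex Recourse}\label{sec:convex}
In this section we construct points of $P$ with small error. They are policies if $\Y(x)$ is convex, and otherwise they will be rounded in Section \ref{sec:binary}. Let
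\[
\Lambda=\Big\{\lambda\in\R^{m+1}_+:\sum_{j=0}^m\lambda_j=1\Big\},\qquad \Lambda_M=\Lambda\cap\tfrac1M\mathbb Z^{m+1}\quad(M\in\N).
\]
The idea is as follows. If the rows are aggregated with multipliers $\mu\in\Lambda$, then one policy satisfies the aggregated row in all scenarios. We interpolate between these policies. In each scenario, a fixed-point argument as in the Gale--Nikaido--Debreu lemma \cite{Debreu} then finds multipliers whose policy nearly satisfies every single row.

Minimax arguments for static policies appear in \cite{MdH}, and \cite{BdR} treats dual variables as the uncertain parameters of a reformulated problem. Here the multipliers index a short list of primal policies.

\begin{lemma}\label{lem:minimax}
If the rows are fractionally attainable, then for every $\mu\in\Lambda$ there is $y_\mu\in P$ with
\begin{equation}\label{eq:price}
\mu^\top F(y_\mu,\xi)\le0\qquad\text{for all }\xi\in\U.
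\end{equation}
\end{lemma}
\begin{proof}
The function $\mu^\top F$ is continuous, convex in $y$ and concave in $\xi$. Hence $\min_{y\in P}\max_{\xi\in\U}\mu^\top F=\max_{\xi\in\U}\min_{y\in P}\mu^\top F\le0$.
\end{proof}

\begin{lemma}\label{lem:grid}
Let the rows have range $D$, and let $y_\mu\in P$ satisfy \eqref{eq:price} for every $\mu\in\Lambda_M$. Then there are $\binom{M^2+m}{m}$ explicit averages of these points that have error $D(m+1)/M$.
\end{lemma}
\begin{proof}
For $\lambda\in\Lambda$ let $s_j=\lambda_0+\dots+\lambda_j$ and $s_{-1}=0$. For $u$ uniform in $[0,1)$ define
\[
\mu_j(\lambda,u)=\frac{\lfloor Ms_j+u\rfloor-\lfloor Ms_{j-1}+u\rfloor}{M},\qquad j=0,\ldots,m.
\]
Then $\mu(\lambda,u)\in\Lambda_M$ and $\E\,\mu(\lambda,u)=\lambda$. Moreover, $M\mu_j$ is $M\lambda_j$ rounded up or down, so $\E|M\mu_j-M\lambda_j|\le1/2$. If $\lambda'\in\Lambda$ has partial sums $s'_j$, we obtain
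\begin{equation}\label{eq:rounding}
\E\|\mu(\lambda,u)-\lambda\|_1\le\frac{m+1}{2M},\qquad
\Pr[\mu(\lambda,u)\ne\mu(\lambda',u)]\le M\sum_{j=0}^{m-1}|s_j-s_j'|.
\end{equation}
Our points are $z(\lambda)=\E\,y_{\mu(\lambda,u)}$ for $\lambda\in\Lambda_{M^2}$. There are $\binom{M^2+m}{m}$ of them, and each is the average of $y_{\mu(\lambda,u)}$ over $u\in\{0,1/M,\ldots,(M-1)/M\}$.

Fix $\xi\in\U$ and put $\Phi(\lambda)=\E\,F(y_{\mu(\lambda,u)},\xi)$ for $\lambda\in\Lambda$. By \eqref{eq:rounding} and the bound on the range,
\begin{equation}\label{eq:lipschitz}
\|\Phi(\lambda)-\Phi(\lambda')\|_\infty\le DM\sum_{j=0}^{m-1}|s_j-s_j'|.
\end{equation}
Write $\mu=\mu(\lambda,u)$. From \eqref{eq:price} and $\E\mu=\lambda$ we get
\[
0\ge\E\big[\mu^\top F(y_\mu,\xi)\big]=\lambda^\top\Phi(\lambda)+\E\big[(\mu-\lambda)^\top(F(y_\mu,\xi)-\Phi(\lambda))\big].
\]
Since $\|F(y_\mu,\xi)-\Phi(\lambda)\|_\infty\le D$, it follows that $\lambda^\top\Phi(\lambda)\le D(m+1)/(2M)$ for all $\lambda\in\Lambda$.

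By Brouwer's theorem, the continuous map $\lambda\mapsto\Pi_\Lambda(\lambda+\Phi(\lambda))$ has a fixed point $\lambda^*$. The optimality condition of the projection says that $\lambda^*$ maximizes $\lambda^\top\Phi(\lambda^*)$ over $\Lambda$. Therefore
\[
\max_j\Phi_j(\lambda^*)=(\lambda^*)^\top\Phi(\lambda^*)\le\frac{D(m+1)}{2M}.
\]
Rounding the partial sums of $\lambda^*$ to the nearest multiples of $M^{-2}$ gives a point $\lambda'\in\Lambda_{M^2}$. By convexity in $y$ and \eqref{eq:lipschitz},
\[
F_j(z(\lambda'),\xi)\le\Phi_j(\lambda')\le\frac{D(m+1)}{2M}+\frac{Dm}{2M}\le\frac{D(m+1)}M\qquad\text{for all }j.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:convex}
Let the rows be fractionally attainable with range $D$, and let $0<\eps\le D$. Then there are at most $(28mD^2/\eps^2)^m$ points of $P$ that have error $\eps$.
\end{theorem}
\begin{proof}
Apply Lemmas \ref{lem:minimax} and \ref{lem:grid} with $M=\lceil(m+1)D/\eps\rceil\le3mD/\eps$. The number of points is at most $(e(M^2/m+1))^m\le(10e\,mD^2/\eps^2)^m$.
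\end{proof}

One might expect that the exponent $2m$ is an artifact of discretizing twice and that the truth is $m$. The next theorem shows that this is not so.

\begin{theorem}\label{thm:convexlower}
For all $m\ge1$ and $0<\eps\le1$ there is a two-stage robust linear program, with attainable rows of range one, in which error $\eps$ requires at least $(64\eps)^{-2m}$ policies.
\end{theorem}
\begin{proof}
There is no first stage. Let $N\ge1/\eps$ be even and $\theta_i=i/N$. A policy consists of $m$ probability vectors $y^1,\ldots,y^m$ on $\{0,\ldots,N\}$. A scenario consists of $m$ vectors $\xi^1,\ldots,\xi^m$ from the polytope
\[
\{t\in\R^{N+1}:\ t_0\ge\dots\ge t_N,\ t_0-t_N=1,\ -2/3\le t_N\le-1/3\}.
\]
Define
\[
c_j=\sum_iy^j_i\xi^j_i,\qquad g_j=-\sum_i\theta_iy^j_i\xi^j_i,\qquad g=\frac1m\sum_jg_j,
\]
and take $v=\eps$ and all units equal to one. The rows have range one, because $\xi_i^j$ and $\theta_i\xi_i^j$ lie in $[\xi_N^j,\xi_0^j]$.

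In each block there is an index $i$ with $\xi^j_i>0\ge\xi^j_{i+1}$. Mixing $i$ and $i+1$ such that $c_j=0$ gives $g_j=y_i^j\xi_i^j/N\le\eps$. So the rows are attainable.

Now draw a random scenario. Independently for each $j$, choose $s_j$ uniformly from $\{N/2+1,\ldots,N\}$ and $r_j$ uniformly from $[1/3,2/3]$. Put $\xi_i^j=1-r_j$ for $i<s_j$ and $\xi_i^j=-r_j$ otherwise. Fix a policy and let $\bar\theta_j=\sum_i\theta_iy_i^j$. Then
\[
c_j=\sum_{i<s_j}y_i^j-r_j,\qquad g_j+\theta_{s_j}c_j=\sum_iy^j_i(\theta_{s_j}-\theta_i)\xi_i^j\ge\tfrac13|\theta_{s_j}-\bar\theta_j|.
\]
The variables $X_j=\frac13|\theta_{s_j}-\bar\theta_j|+\frac12|\eps-c_j|$ are independent. Suppose that all rows are at most $\eps$, that is, $c_j\le\eps$ for all $j$ and $g\le2\eps$. Since $\theta_{s_j}\in[1/2,1]$,
\[
X_j\le g_j+\theta_{s_j}c_j+\theta_{s_j}(\eps-c_j)\le g_j+\eps ,
\]
and so $\sum_jX_j\le3m\eps$. We average first over $r_j$ and then over $s_j$, bounding the sum of a unimodal function by its maximum plus its integral. This gives
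\[
\E\,e^{-X_j/(3\eps)}\le(3\cdot12\eps)\cdot\frac2N(1+18\eps N)\le36\cdot38\,\eps^2 .
\]
By Markov's inequality, all rows of the policy are at most $\eps$ with probability at most $(e\cdot36\cdot38\,\eps^2)^m\le(64\eps)^{2m}$. A union bound over the policies proves the claim.
\end{proof}

\begin{remark}
These instances satisfy the condition of Lemma \ref{lem:slater} with $\sigma=1/3$ and $R=1$: choose the index $N$ in every block. Fix $m$, and consider all problems with convex recourse and units one that have range one and satisfy this condition at an optimal first-stage solution. By Lemma \ref{lem:slater} and the two theorems, the largest gap $\opt(k)-\opt\eqref{eq:2ro}$ over this class is $\Theta(k^{-1/(2m)})$. The dimensions $n$ and $n_\xi$ are unrestricted in this statement.
\end{remark}

\section{Mixed-Binary Recourse}\label{sec:binary}
We now assume that the rows are affine in $y$ and that
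\[
\Y(x)=Q\cap(\{0,1\}^{n_1}\times\R^{n-n_1})
\]
for a polytope $Q$ of arbitrary complexity. Every subset of $\{0,1\}^n$ has this form. The set $P=\conv\Y(x)$ is a polytope whose vertices lie in $\Y(x)$.

\begin{definition}
A \emph{jump} is an edge of $P$ whose endpoints differ in a binary coordinate. The rows have \emph{unit jumps} if $|F_j(y,\xi)-F_j(y',\xi)|\le1$ for every jump $[y,y']$, all $j$ and all $\xi\in\U$.
\end{definition}

In other words, $\Delta_0$ and $\Delta_j$ bound the effect of one jump on the objective and on constraint $j$. If $\Y(x)$ is a cube, a jump changes one variable. If it consists of the independent sets of a matroid, a jump adds, deletes or exchanges one element.

\begin{theorem}\label{thm:main}
Let the rows be fractionally attainable, with unit jumps and range $D\ge1$. Then there are $(2mnD)^{O(m)}$ policies in $\Y(x)$ that have error
\[
E_m:=2+\sqrt{(m+1)\ln(2m+2)} .
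\]
If $\Y(x)\subseteq\{0,1\}^n$, one can take $D=n$, so that $(2mn)^{O(m)}$ policies suffice. The constants in the exponents are absolute.
\end{theorem}

To prove this we have to round the points of Theorem \ref{thm:convex}. If the scenario were known, we could move to a face of dimension at most $m+1$ without changing any row, and round there. This is the classical argument for problems with few side constraints \cite{AE,GRSZ}; see \cite{BN} for refinements on matroids. Our difficulty is that the rounding has to be done \emph{before} the rows are known. We show that a single distribution on $P$ imitates the classical argument for every choice of rows, with inverse polynomial probability.

\subsection{Rounding to Faces of Low Dimension}
Let $K\subseteq B\subset\R^d$ be a polytope with the origin in its interior. For $\tau\ge0$ define
\[
h_\tau(\zeta)=\max_{w\in K}\Big(\zeta^\top w-\frac\tau2\|w\|^2\Big).
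\]
The function $h_0$ is the support function of $K$, and
\begin{equation}\label{eq:sandwich}
h_0-\tau/2\le h_\tau\le h_0 .
\end{equation}
In particular, $h_\tau$ grows at least linearly and $J_\tau:=\int e^{-h_\tau}$ is finite. For $\tau>0$ the maximizer is $w(\zeta)=\Pi_K(\zeta/\tau)$. Thus $h_\tau$ is convex, and its gradient $w(\zeta)$ is $(1/\tau)$-Lipschitz.

\begin{theorem}\label{thm:skeleton}
Let $q\in\N$, $0<\delta\le1$ and $\tau=\delta^2/(64q)$. Draw $\zeta$ with density $e^{-h_\tau}/J_\tau$, and let $w=w(\zeta)$. Then for every linear subspace $W\subseteq\R^d$ of dimension at most $q$,
\[
\Pr\big[\dim_K(w)\le2q-1\ \text{ and }\ \|\Pi_Ww\|\le\delta\big]\ge\tau^{2q}.
\]
\end{theorem}

The density is chosen so that on every translate of $W$ its mode is a point with $\Pi_Ww=0$, whatever $W$ is. The image of $e^{-h}$ under $\nabla h$ is known as a moment measure \cite{CK}. For $\tau=0$ it is the distribution on the vertices given by the Wachspress coordinates of the origin \cite{JSWD}. Projections of random points are used for discrepancy minimization in \cite{Rothvoss}, and the second lemma below is a Steiner-type formula in the spirit of \cite{Hadwiger}.

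\begin{lemma}\label{lem:smallball}
In the setting of Theorem \ref{thm:skeleton}, $\Pr[\|\Pi_Ww\|\le\delta]\ge(32\tau^2)^q/(2e)$.
\end{lemma}
\begin{proof}
Let $\ell=\dim W$; we may assume $\ell\ge1$. By Fubini's theorem it suffices to prove the bound conditionally on each translate of $W$. Let $\zeta_0$ minimize $h_\tau$ on the translate, and put $f(u)=h_\tau(\zeta_0+u)-h_\tau(\zeta_0)$ for $u\in W$. The conditional density of $u$ is proportional to $e^{-f}$.

The function $f$ is convex and nonnegative, and $f(0)=0$. Its gradient $\nabla f(u)=\Pi_Ww(\zeta_0+u)$ is $(1/\tau)$-Lipschitz, so
\[
0\le f(u-\tau\nabla f(u))\le f(u)-\frac\tau2\|\nabla f(u)\|^2 .
\]
Let $L_s=\{u\in W:f(u)\le s\}$ and $t=\tau\delta^2/2=32q\tau^2\le1$. The last inequality shows that $\|\Pi_Ww\|\le\delta$ whenever $u\in L_t$.

For $s\ge t$, convexity gives $(t/s)L_s\subseteq L_t$. Hence
\[
\int_We^{-f}=\int_0^\infty e^{-s}\vol_\ell(L_s)\,ds\le\vol_\ell(L_t)\int_0^\infty e^{-s}\big(1+(s/t)^\ell\big)\,ds\le\frac{2\,\ell!}{t^\ell}\vol_\ell(L_t).
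\]
On the other hand, $\int_{L_t}e^{-f}\ge e^{-1}\vol_\ell(L_t)$. So $L_t$ has conditional probability at least
\[
\frac{t^\ell}{2e\,\ell!}\ge\frac{t^q}{2e\,q^q}=\frac{(32\tau^2)^q}{2e}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:faces}
Let $0<\tau\le1$, and draw $\zeta$ with density $e^{-h_\tau}/J_\tau$. Then $\Pr[\dim_K(w(\zeta))\ge r]\le e\,\tau^r$ for all $r\in\N$.
\end{lemma}
\begin{proof}
Let $G$ be an $i$-dimensional face of $K$. Its normal cone $N_G$ has dimension $d-i$ and is orthogonal to the directions in $G$. The point $w(\zeta)$ lies in the relative interior of $G$ if and only if $\zeta=\tau w+\nu$ with $w$ in this relative interior and $\nu\in N_G$. In that case $w(\zeta)=w$ and $\nu^\top w=h_0(\nu)$, so
\[
h_\tau(\zeta)=h_0(\nu)+\frac\tau2\|w\|^2 .
\]
The map $(w,\nu)\mapsto\tau w+\nu$ is injective and has Jacobian $\tau^i$. Define
\[
I_i=\sum_{\dim G=i}\vol_i(G)\int_{N_G}e^{-h_0(\nu)}\,d\nu ,
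\]
where a point has zero-dimensional volume one. Since $\|w\|\le1$ on $K$, we obtain
\begin{equation}\label{eq:steiner}
e^{-\tau/2}\,\tau^iI_i\ \le\ \int_{\{\zeta:\,\dim_K(w(\zeta))=i\}}e^{-h_\tau}\ \le\ \tau^iI_i .
\end{equation}
The numbers $I_i$ do not depend on $\tau$. We may therefore apply \eqref{eq:steiner} and \eqref{eq:sandwich} with $\tau=1$, which gives
\[
\sum_iI_i\le e^{1/2}J_1\le eJ_0 .
\]
For the given $\tau$ we have $J_\tau\ge J_0$ by \eqref{eq:sandwich}. The probability in question is thus at most $\sum_{i\ge r}\tau^iI_i/J_0\le e\,\tau^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skeleton}]
By Lemma \ref{lem:smallball} and by Lemma \ref{lem:faces} with $r=2q$, the probability is at least $(32^q/(2e)-e)\tau^{2q}\ge(16/e-e)\tau^{2q}\ge\tau^{2q}$.
\end{proof}

\subsection{Bounds on the Number of Policies}
On a face of low dimension we finish with a randomized form of pipage rounding \cite{AS,SS}. It also does not use the rows.

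\begin{lemma}\label{lem:pipage}
Let $q=m+1$, and let the rows have unit jumps. Every $w\in P$ can be rounded to a random $y\in\Y(x)$ with the following property. If $\dim_P(w)\le2q-1$, then for each $\xi\in\U$, with probability at least $1/2$,
\[
F_j(y,\xi)\le F_j(w,\xi)+\sqrt{q\ln(2q)}\qquad\text{for all }j.
\]
\end{lemma}
\begin{proof}
Let $G$ be the smallest face containing the current point $w$. If all vertices of $G$ have the same binary part, then $w\in\Y(x)$ and we stop. Otherwise $G$ contains a jump $[y',y'']$, since the graph of $G$ is connected.

Put $\chi=y''-y'$. The set $\{t:w+t\chi\in G\}$ is an interval $[-t^-,t^+]$ with $t^-,t^+>0$. Its length is at most one, because some binary coordinate of $\chi$ equals $\pm1$. Move to $w+t^+\chi$ with probability $t^-/(t^++t^-)$, and to $w-t^-\chi$ otherwise.

Each step decreases $\dim_P(w)$, so there are fewer than $2q$ steps. For fixed $\xi$, every row evolves as a martingale whose increments lie, given the past, in intervals of length one. By the Azuma--Hoeffding inequality it grows by more than $\sqrt{q\ln(2q)}$ with probability at most $1/(2q)$. A union bound over the $q$ rows completes the proof.
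\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q=m+1$. By Theorem \ref{thm:convex} there is a set $\mathcal Z\subseteq P$ with error one and $|\mathcal Z|\le(28mD^2)^m$. We generate a random policy in three steps, none of which depends on the scenario.
\begin{enumerate}
\item Choose $z\in\mathcal Z$ uniformly at random.
\item If $z$ is a vertex of $P$, let $w=z$. Otherwise let $G$ be the smallest face containing $z$, and let $K=G-z$. By John's theorem there are coordinates on the linear span of $K$ with $n^{-1/2}B\subseteq K-K\subseteq B$. Then $K\subseteq B$, and the origin is interior to $K$ in this span. Draw a point of $K$ as in Theorem \ref{thm:skeleton} with $\delta=1/(\sqrt nD)$, and add $z$ to obtain $w\in G$.
\item Round $w$ to $y\in\Y(x)$ by Lemma \ref{lem:pipage}.
\end{enumerate}
Fix $\xi\in\U$. With probability at least $1/|\mathcal Z|$, all rows are at most one at $z$.

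In the coordinates of Step 2, the gradient $a_j$ of $F_j(\cdot,\xi)$ satisfies $a_j^\top u\le D$ for all $u\in K-K$. Hence $\|a_j\|\le\sqrt nD$. Apply Theorem \ref{thm:skeleton} to the span $W$ of $a_0,\ldots,a_m$. With conditional probability at least $(64qnD^2)^{-2q}$ we have $\dim_P(w)\le2q-1$ and
\[
|F_j(w,\xi)-F_j(z,\xi)|\le\|a_j\|\,\delta\le1\qquad\text{for all }j.
\]
This is also true if $z$ is a vertex. Together with Lemma \ref{lem:pipage}, we see that $y$ lies in
\[
S_\xi=\{y\in\R^n:F_j(y,\xi)\le E_m\ \text{ for }j=0,\ldots,m\}
\]
with probability at least
\[
p=\tfrac12(28mD^2)^{-m}(64qnD^2)^{-2q}.
\]
Each $S_\xi$ is an intersection of $q$ halfspaces. By Theorem \ref{thm:net}, $(2mnD)^{O(m)}$ independent copies of $y$ meet all the sets $S_\xi$ with positive probability. Such copies have error $E_m$.

Finally, if $\Y(x)\subseteq\{0,1\}^n$, then every edge of $P$ is a jump. By Theorem \ref{thm:naddef} the rows have range $n$.
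\end{proof}

\begin{example}
In capital budgeting a jump changes one project, and $E_1<4$. Hence polynomially many policies lose at most four times the largest revenue of a project, and exceed the budget by at most four times the largest cost. This holds for any number $\rho$ of risk factors. The bound for exact optimality in \cite{Kurtz} is exponential in $\rho^2$.

In facility location a jump reassigns one customer. Hence $(2p|\mathcal J|)^{O(p)}$ policies lose $O(\sqrt{p\log(2p)})$ times the largest transportation cost, and overload no facility by more than $O(\sqrt{p\log(2p)})$ times the largest demand.
\end{example}

\begin{example}
For packing problems with small items we get a relative guarantee without any violation. Maximize $r(\xi)^\top y$ over the independent sets of a matroid, subject to $a_j(\xi)^\top y\le1$ for $j\in[m]$. Let the data be affine in $\xi$, and let $V>0$ be the fully adaptable value. Suppose that all weights lie in $[0,\gamma]$ and all profits in $[0,\gamma V]$, where $0<\gamma\le1/E_m$.

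Take $\Delta_0=\gamma V$ and $\Delta_j=\gamma$. Lemma \ref{lem:slater} applies with $y^\circ=0$ and $\sigma=R=1/\gamma$. So there are $(2mn)^{O(m)}$ policies such that in every scenario one of them is feasible and earns at least $(1-2E_m\gamma)V$.
\end{example}

\subsection{Lower Bounds}
The following example, a variant of one in \cite{Kurtz}, shows that the exponent in Theorem \ref{thm:main} has to be linear in $m$.

\begin{example}
Let $n=m\ell$. Split $y\in\{0,1\}^n$ into $m$ blocks of size $\ell$, and let $Y_j$ be the sum of block $j$. Take $\U=[0,\ell]^m$, $c_j=\xi_j-Y_j$, $g=\sum_j(Y_j-\xi_j)$, $v=m$ and all units equal to one. The rows are attainable and have unit jumps.

If all rows are at most $E$, then the numbers $Y_j-\xi_j+E$ are nonnegative and their sum is at most $m(1+2E)$. For a fixed policy, such scenarios have volume at most $(m(1+2E))^m/m!\le(e(1+2E))^m$. Hence error $E$ requires at least $\big(n/(em(1+2E))\big)^m$ policies.
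\end{example}

Next we show that the error cannot be reduced much, even if we compare with the integer problem and not with its relaxation. We start with one knapsack constraint. For $s\in\N$ let $N=4096s$ and $\U_s=\{\xi\in[0,1]^N:\sum_i\xi_i=s\}$. For $y=(y',y'')\in\{0,1\}^{2N}$ define the profit and the weight
\[
\pi(y,\xi)=\sum_{i=1}^N\Big(2\xi_iy_i'+\frac{\xi_iy_i''}s\Big),\qquad \omega(y,\xi)=\sum_{i=1}^N\Big(2\xi_iy_i'+\frac{y_i''}s\Big).
\]

\begin{lemma}\label{lem:knapsack}
\begin{enumerate}
\item[(a)] For every $\xi\in\U_s$ there is a $y$ with $\pi(y,\xi),\omega(y,\xi)\in[1/2,1]$.
\item[(b)] Let $\xi$ be uniform on $\U_s\cap\{0,1\}^N$. Every fixed $y$ satisfies both $\pi(y,\xi)\ge1/4$ and $\omega(y,\xi)\le5/4$ with probability at most $2^{-s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $S=\{i:\xi_i\le1/2\}$. If $\sum_{i\in S}2\xi_i\ge1/2$, then a subset of these numbers has its sum in $[1/2,1]$, since each of them is at most one. Select this subset with $y'$. Otherwise the coordinates outside $S$ sum to more than $s-1/4$, so there are at least $s$ of them. Select $s$ of them with $y''$.

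(b) The inequality $\omega\le5/4$ forces $\xi^\top y'=0$ and $\sum_iy_i''\le2s$. Then $\pi\ge1/4$ requires that the support of $\xi$ contains $\lceil s/4\rceil$ elements of the support of $y''$. This has probability at most $2^{2s}(s/N)^{s/4}=2^{-s}$.
\end{proof}

\begin{theorem}\label{thm:binarylower}
For every $m\ge1$ there are linear instances with $\Y=\{0,1\}^n$ and arbitrarily large $n$, whose rows are attainable and have unit jumps, in which error $\sqrt m/100$ requires at least $2^{n/40000}$ policies.
\end{theorem}
\begin{proof}
There is no first stage. We may repeat constraints to reach exactly $m$ of them.

For $m\le3$ take $g=-\pi$, $v=-1/2$, $c_1=\omega-1$ and all units equal to two. The rows are attainable by Lemma \ref{lem:knapsack}(a). By part (b), even error $1/8$ requires $2^s=2^{n/8192}$ policies.

For $m\ge4$ let $t$ be the power of two with $4t\le m<8t$. Choose integers $b$ and $s$ with $2^b\ge200t$ and $s\ge b$. Take $t$ copies of the knapsack, with uncertainty set $\U_s^t$, profits $\pi_l$ and weights $\omega_l$. For each copy add two slack variables $\sigma_l,\sigma_l'\in\{0,2^{-b},\ldots,1-2^{-b}\}$, each encoded by $b$ binary variables. Then $n\le8194st$. Let $r\in\R^{2t}$ have the entries
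\[
\pi_l-\tfrac12-\sigma_l\qquad\text{and}\qquad1-\omega_l-\sigma_l',\qquad l\in[t].
\]
Let $H$ be a Hadamard matrix of order $2t$. We impose the $4t$ constraints $\pm(Hr)_i\le1/100$ and set $g=v=0$. Changing one binary variable changes at most two entries of $r$, each by at most two. So the rows have unit jumps if all units equal four. By Lemma \ref{lem:knapsack}(a), in every scenario we can achieve $\|r\|_\infty\le2^{-b}$. Then $\|Hr\|_\infty\le1/100$, so the rows are attainable.

Suppose that all rows are at most $\sqrt m/100$. Then
\[
\|r\|=\frac{\|Hr\|}{\sqrt{2t}}\le\|Hr\|_\infty\le\frac{1+4\sqrt{8t}}{100}\le\frac{\sqrt t}8 .
\]
Hence at most $t/4$ entries of $r$ are below $-1/4$, and at least $t/2$ copies satisfy $\pi_l\ge1/4$ and $\omega_l\le5/4$. Draw the scenarios of the copies independently as in Lemma \ref{lem:knapsack}(b). For a fixed policy, this event has probability at most $2^t2^{-st/2}\le2^{-st/4}$. Thus at least $2^{st/4}\ge2^{n/40000}$ policies are needed.
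\end{proof}

\section{Calculating the Policies}
In this section $m$ is fixed and $\Y(x)\subseteq\{0,1\}^n$. We assume that $\U$ is a rational polytope given by inequalities, and that $g$ and $c_j$ have rational coefficients and are affine in $(x,y)$ and in $\xi$ separately. We are given rational units for which the rows have unit jumps for all $x\in\X$. With $M=(m+1)n$, consider the problem
\begin{equation}\label{eq:pp}\tag{P}
\begin{aligned}
\inf\ \ &v\\
\text{s.t.}\ \ &\mu_0\frac{g(x,y_\mu,\xi)-v}{\Delta_0}+\sum_{j=1}^m\mu_j\frac{c_j(x,y_\mu,\xi)}{\Delta_j}\le0\qquad\forall\mu\in\Lambda_M,\ \xi\in\U,\\
&x\in\X,\qquad y_\mu\in\conv\Y(x)\quad\forall\mu\in\Lambda_M .
\end{aligned}
\end{equation}
By Lemma \ref{lem:minimax}, its optimal value is at most that of \eqref{eq:2ro}. It is a static robust problem with $O(n^m)$ continuous copies of the recourse variables. For our two applications $\conv\Y(x)$ has a short description that is linear in $(x,y)$. Dualizing over $\U$ then turns \eqref{eq:pp} into a mixed-integer linear program of polynomial size in which only $x$ is integer. If $\X$ is a rational polytope and $\Y$ does not depend on $x$, the ellipsoid method solves \eqref{eq:pp} in polynomial time, given a linear optimization oracle for $\Y$ \cite{GLS}.

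\begin{theorem}\label{thm:algorithm}
Given a rational feasible solution of \eqref{eq:pp} and a linear optimization oracle for $\Y(x)$, one can calculate in randomized oracle-polynomial time a list of policies in $\Y(x)$ that has error $2m+4$ with probability at least $1-2^{-n}$.
\end{theorem}
\begin{proof}
We use two algorithmic tools. First, with the oracle one can find an affine basis of vertices of $P$, project onto $P$ to any precision, and write a rational point of $P$ as a convex combination of at most $n+1$ vertices, all in polynomial time \cite{GLS}. Second, let $h$ be an efficiently computable, convex, $1$-Lipschitz function on a cube of side $L$ in $\R^d$. Then the density proportional to $e^{-h}$ can be sampled within total variation distance $\beta$ in time polynomial in $d$, $L$ and $1/\beta$ \cite{AK}. The sampler selects a grid cell and then a uniform point in it.

Lemma \ref{lem:grid} with $D=n$ gives an explicit set $\mathcal Z\subseteq P$ of polynomial size with error one. We may assume $d=\dim P\ge1$.

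\emph{Coordinates.} Start from an affine basis of vertices. While some vertex of $P$ has a barycentric coordinate of absolute value above two, exchange it into the basis. The oracle finds such a vertex, and each exchange more than doubles the volume of the simplex. The volumes of $d$-simplices with vertices in $\{0,1\}^n$ differ by a factor of at most $n^{n/2}$, so there are $O(n\log n)$ exchanges.

Use $d$ of the final barycentric coordinates, divided by $4d$, as coordinates. Then $P$ has diameter at most one and contains a ball of radius $1/(8n^3)$ around the barycenter $\bar u$ of the basis. Since the rows have range $n$, their gradients have norm at most $4n^4$.

\emph{Sampling.} Choose $z\in\mathcal Z$ uniformly and put $z'=(1-1/n)z+\bar u/n$. This changes every row by at most one. The polytope $K=P-z'$ satisfies $(8n^4)^{-1}B\subseteq K\subseteq B$. We apply Theorem \ref{thm:skeleton} with $q=m+1$ and $\delta=1/(4n^4)$.

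The function $h_\tau$ is $1$-Lipschitz and satisfies $\|\zeta\|/(8n^4)-1\le h_\tau(\zeta)\le\|\zeta\|$. Hence all but an exponentially small part of the mass of $e^{-h_\tau}$ lies in a cube of polynomial side. So we can sample $\zeta$ within total variation distance $\tau^{2q}/2$ in polynomial time. Let $w=z'+w(\zeta)$. For each $\xi$, with probability at least $\tau^{2q}/(2|\mathcal Z|)$, all rows are at most three at $w$ and the smallest face $G$ containing $w$ has dimension at most $2m+1$.

\emph{Rounding.} Calculate a rational point $\tilde w\in P$ within distance $2^{-\mathrm{poly}(n)}$ of $w$. Only polynomially many digits of $\zeta$ are needed for this. Decompose $\tilde w$ into at most $n+1$ vertices and output a vertex $y$ of largest weight.

We claim that $y\in G$. In the original coordinates, $G$ is the set of maximizers over $P$ of an integer vector $a$ with entries at most $2^{O(n\log n)}$. If $y\notin G$, then $a^\top(w-\tilde w)\ge1/(n+1)$, which is impossible for a sufficiently high precision. By Theorem \ref{thm:naddef}, each row varies by at most $\dim G$ on $G$.

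Thus for each $\xi$, all rows are at most $2m+4$ at $y$ with inverse polynomial probability. By Theorem \ref{thm:net} with $\beta=2^{-n}$, polynomially many independent repetitions give the required list.
\end{proof}

\section{Conclusion}
We showed that the number of policies needed for approximate $k$-adaptability is governed by the number of uncertain constraints and not by the dimension of the uncertainty. For convex recourse and fixed $m$ the worst-case rate is exactly $k^{-1/(2m)}$. For binary recourse there is a threshold at an error of about $\sqrt m$ jumps. Above $E_m$ jumps, polynomially many policies suffice for fixed $m$. Below $\sqrt m/100$ jumps, exponentially many can be necessary.

Several questions remain open. The two thresholds differ by a factor of order $\sqrt{\log(2m)}$. For fixed $m$ our proof gives $O(n^{8m+7}\log n)$ binary policies, which is far too many for practical use, while our lower bound is $\Omega(n^m)$. It would be interesting to find the exact exponent, and to test Problem \eqref{eq:pp} with a coarse grid computationally. Finally, for paths or matchings a single jump can change the whole solution. There our guarantee is weak, and bounds that use the structure of these problems would be valuable.

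\end{document}
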